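\documentclass[reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Exa}[Theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\Mm}{\mathscr{M}}
\newcommand{\Nn}{\mathscr{N}}
\newcommand{\Pp}{\mathscr{P}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Tt}{\mathscr{T}}
\newcommand{\Vv}{\mathscr{V}}
\newcommand{\act}{\triangleright}


\begin{document}
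\title{Galois normal forms for coactions of arbitrary Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a coaction of a Hopf algebra saturated if every equivariant module which is finitely generated and projective as a module is induced from a finitely generated projective module over the coinvariants. For an arbitrary Hopf algebra over a field, we show that each equivariant Morita class of coactions with coinvariant local units contains, up to isomorphism, exactly one saturated Galois coaction with basic algebra of coinvariants. This extends a correspondence of De Commer and Konings to all homogeneous coactions, with no assumption of semisimplicity and no invariant functionals. We also answer their question on the permutation attached to the modular element of an $I$-Galois object.
\end{abstract}

\maketitle

\section*{Introduction}

A coaction of a Hopf algebra $H$ is homogeneous when its only coinvariants are the scalars, and Galois when its canonical map is bijective. These are the algebraic forms of transitivity and of freeness of a group action. Neither property is stable under equivariant Morita equivalence, and one can use this to pass from one to the other, as is done for compact (quantum) groups acting on operator algebras in \cite{Was89,DC17}. De Commer and Konings \cite{DCK18} gave an algebraic version. They call \emph{$I$-Galois object} a Galois coaction whose coinvariants form the algebra $k_I=\oplus_{i\in I}k$, and they prove that connected $I$-Galois objects, up to isomorphism, classify homogeneous coactions, up to equivariant Morita equivalence, under two hypotheses: $H$ has invariant functionals, and the homogeneous coactions are equivariantly absolutely semisimple. The first hypothesis already excludes the function algebra of the Borel subgroup of $SL_2$, and the second excludes the graded algebra $k[x]$.

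Our purpose is to remove both hypotheses. For any Hopf algebra, even one with non-bijective antipode, we classify \emph{all} homogeneous coactions, up to equivariant Morita equivalence, by isomorphism classes of Galois coactions (Theorem \ref{TheoMain}). The algebra $k_I$ is replaced by a \emph{basic} algebra, and the Galois coaction is asked to satisfy a descent condition which we call \emph{saturation}. Both conditions are automatic for $I$-Galois objects, and the theorem of \cite{DCK18} is recovered, now for every $H$, as the case where the basic algebra is $k_I$. Saturation can be omitted precisely when $H$ is cosemisimple, while invariant functionals are precisely what is needed for every Morita class to contain a \emph{faithfully flat} Galois coaction with basic coinvariants.

The proof in \cite{DCK18} goes through smash products and biduality, which are not available here. We work instead with generating families of equivariant modules. This idea comes from El Kaoutit and G\'omez-Torrecillas \cite{EG04}, who reconstruct a coring from a generating family of finitely generated projective comodules. The existence half of our classification is in essence their theorem for the coring of relative Hopf modules. Our contribution is the normal form, its uniqueness, and the resulting correspondence. For faithfully flat Galois extensions, the uniqueness is close to the result of \cite{CCMT07} that equivariant Morita equivalences pass to the coinvariants. There is also a related line of work describing module categories by algebras or coalgebras up to Morita equivalence, see \cite{Ost03,AnMo07} in the finite case and \cite{SZ24} beyond it. Criteria for equivariant semisimplicity over pointed Hopf algebras were recently given in \cite{Nak26}.

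The contents are arranged in four sections.

The \emph{first section} introduces a notion of basic algebra which needs no Krull--Schmidt property.

The \emph{second section} treats equivariant modules, and relates the flat Galois condition to generation by coinvariants.

The \emph{third section} contains the main results. We classify the flat Galois coactions with basic coinvariants in a given Morita class, deduce the correspondence, and examine which of its conditions can be dropped. This leads to an example of a Hopf--Galois extension which is not flat.

The \emph{fourth section} concerns the permutation $\mu$ of $I$ attached in \cite{DCK18} to an $I$-Galois object. It was left open there whether $\mu$ is always the identity. We show that it is not, and that over $\C$ a permutation comes from a connected $I$-Galois object if and only if its orbits are all finite or all infinite.

\section{Basic algebras with local units}

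We work over a field $k$. Algebras are associative, but need not have a unit. An algebra $B$ has \emph{local units} if each finite subset lies in $eBe$ for some idempotent $e\in B$. Unless stated otherwise, a module $X$ over such an algebra is a right module with $XB=X$. We write $\Pp(B)$ for the category of finitely generated projective modules, that is, of direct summands of the modules $(eB)^n$.

A \emph{complete system} in $B$ is a family $(p_i)_{i\in I}$ of non-zero, pairwise orthogonal idempotents with $B=\oplus_{i,j}p_iBp_j$. We then write $B_{ij}=p_iBp_j$.

\begin{Def}
A non-zero object of an additive category is \emph{elementary} if it is either indecomposable, or not a finite direct sum of indecomposable objects.
\end{Def}

By definition, every object is a finite direct sum of elementary ones. In a Krull--Schmidt category, the elementary objects are just the indecomposable ones.

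\begin{Def}\label{DefBasic}
An algebra $B$ is \emph{basic} if it has a complete system $(p_i)_{i\in I}$ such that the $p_iB$ form a set of representatives for the isomorphism classes of elementary objects in $\Pp(B)$.
\end{Def}

This includes the basic algebras of representation theory.

\begin{Lem}\label{LemBasic}
If $B$ has a complete system such that the $B_{ii}$ are local and the $p_iB$ are pairwise non-isomorphic, then $B$ is basic. In particular, a direct sum of division algebras is basic.
\end{Lem}
\begin{proof}
An object of $\Pp(B)$ is a summand of a finite direct sum of modules $p_iB$, and these have local endomorphism algebras. By the Krull--Schmidt--Azumaya theorem it is itself such a direct sum. So the elementary objects are the $p_iB$.
\end{proof}

\section{Equivariant bundles and flat Galois coactions}

Let $(H,\Delta)$ be any Hopf algebra over $k$, with counit $\varepsilon$ and antipode $S$. Comodules are right comodules, with structure map $\rho(m)=m_{(0)}\otimes m_{(1)}$ and space of coinvariants $M^{\co}$. For a comodule algebra $(A,\alpha)$ we write $A^{\alpha}$ for the coinvariants.

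\begin{Def}
A \emph{coaction} is a comodule algebra $(A,\alpha)$ with \emph{coinvariant local units}: each finite subset of $A$ lies in $eAe$ for some idempotent $e\in A^{\alpha}$. It is \emph{homogeneous} if $A$ has a unit $1\neq0$ and $A^{\alpha}=k1$. A comodule algebra is \emph{Galois} if
\[
\can:A\otimes_{A^{\alpha}}A\rightarrow A\otimes H,\qquad a\otimes b\mapsto ab_{(0)}\otimes b_{(1)}
\]
is bijective.
\end{Def}

An \emph{equivariant module} over a coaction $A$ is an $A$-module $M$ with a comodule structure satisfying $\rho(ma)=\rho(m)\alpha(a)$. These form an abelian category $\Mm_A^H$. We write $\Mor_A$, $\Mor^H$ and $\Mor_A^H$ for the spaces of maps which are respectively $A$-linear, colinear, or both. A class of equivariant modules \emph{generates} if each object of $\Mm_A^H$ is a quotient of a direct sum of its members.

\begin{Def}
A \emph{bundle} over $A$ is an equivariant module which is finitely generated and projective as an $A$-module. The full subcategory of bundles is denoted $\Vv(A)\subseteq\Mm_A^H$.
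\end{Def}

A bundle need not be a projective object of $\Mm_A^H$. For a comodule $V$ and $M\in\Mm_A^H$, we give $V\otimes M$ the tensor product comodule structure and the action on the second leg. If $e\in A^{\alpha}$ is an idempotent, restriction to $V\otimes e$ gives
\begin{equation}\label{EqFree}
\Mor_A^H(V\otimes eA,M)\cong\Mor^H(V,Me).
\end{equation}
Each element of $M$ lies in a finite-dimensional subcomodule $V$, and $V\subseteq Me$ for some $e$. Hence the bundles $V\otimes eA$, with $V$ finite-dimensional, generate.

The next construction is classical \cite{Ulb90}. We include the proof to show that it does not use $S^{-1}$.

\begin{Lem}\label{LemHom}
For $P\in\Vv(A)$ and $M\in\Mm_A^H$, there is a unique comodule structure on $\Mor_A(P,M)$ such that
\begin{equation}\label{EqHom}
\rho(f(x))=f_{(0)}(x_{(0)})\otimes f_{(1)}x_{(1)},\qquad x\in P.
\end{equation}
A linear map from a comodule $W$ to $\Mor_A(P,M)$ is colinear if and only if the associated map $W\otimes P\rightarrow M$ is colinear.
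\end{Lem}
\begin{proof}
For a given $f$, condition \eqref{EqHom} on an element $f_{(0)}\otimes f_{(1)}\in\Mor_A(P,M)\otimes H$ is equivalent to
\[
f_{(0)}(x)\otimes f_{(1)}=f(x_{(0)})_{(0)}\otimes f(x_{(0)})_{(1)}S(x_{(1)}),\qquad x\in P.
\]
Since $a_{(0)}\otimes a_{(1)}S(a_{(2)})=a\otimes1$, the right hand side is $A$-linear in $x$ for the action on the first leg of $M\otimes H$. As $P$ is finitely generated, it determines a unique element of $\Mor_A(P,M)\otimes H$.

The counit property follows by applying $\id\otimes\varepsilon$ to \eqref{EqHom}. Let $T:P\rightarrow M\otimes H\otimes H$ be the difference of the two sides of the coassociativity identity for $f$. Applying $\rho\otimes\id$ and $\id\otimes\Delta$ to \eqref{EqHom} gives $T(x_{(0)})(1\otimes\Delta(x_{(1)}))=0$ for all $x$. Hence $T(x)=T(x_{(0)})(1\otimes\Delta(x_{(1)}S(x_{(2)})))=0$. The last assertion follows from the uniqueness of the solution to \eqref{EqHom}.
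\end{proof}

In particular, composition is colinear, $\Mor_A(P,M)^{\co}=\Mor_A^H(P,M)$, and $\Mor_A(eA,M)\cong Me$ as comodules.

An \emph{equivariant Morita equivalence} from a coaction $A$ to a coaction $C$ is a Morita context $({}_AM_C,{}_CN_A)$ of unital bimodules with $MN=A$ and $NM=C$, together with comodule structures on $M$ and $N$ making all products colinear. The maps $M\otimes_CN\rightarrow A$ and $N\otimes_AM\rightarrow C$ are then bijective \cite[Theorem 2.2]{AM87}, so this is the equivalence relation used in \cite{DCK18}. We refer to its classes as \emph{Morita classes}.

The functor $F=-\otimes_AM$ is an equivalence between the categories of modules and, with tensor product comodule structures, an equivalence $\Mm_A^H\rightarrow\Mm_C^H$. It therefore restricts to an equivalence $\Vv(A)\rightarrow\Vv(C)$. By Lemma \ref{LemHom}, the bijections $\Mor_A(P,Q)\rightarrow\Mor_C(FP,FQ)$ are colinear for bundles $P,Q$. We will use the letter $F$ also for the Morita equivalence itself.

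For a family $(P_i)_{i\in I}$ of non-zero bundles over $C$, put
\[
E((P_i)_i)=\bigoplus_{i,j}\Mor_C(P_j,P_i).
\]
Under composition this is a coaction. Its algebra of coinvariants is $\oplus_{i,j}\Mor_C^H(P_j,P_i)$, and the $p_i=\id_{P_i}$ form a complete system.

\begin{Lem}\label{LemEnd}
Let $C$ be a coaction.
\begin{enumerate}
\item If the images of the $C$-linear maps $P_i\rightarrow C$ span $C$, there is an equivariant Morita equivalence $F$ from $E=E((P_i)_i)$ to $C$ with $F(p_iE)\cong P_i$.
\item If $F$ is an equivariant Morita equivalence from a coaction $A$ to $C$, and $(p_i)_i$ is a complete system in $A^{\alpha}$, then $A\cong E((F(p_iA))_i)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Take $M=\oplus_iP_i$ and $N=\oplus_i\Mor_C(P_i,C)$, with products $f\cdot x=f(x)\in C$ and $x\cdot f=xf(-)\in E$. This is a Morita context, and its products are colinear by Lemma \ref{LemHom}. We have $NM=C$ by assumption, and $MN=E$ because each $P_j$ has a finite dual basis. Finally, $p_iE\otimes_EM\cong p_iM=P_i$.

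(2) The $p_i$ also form a complete system in $A$. The isomorphisms
\[
A_{ij}\cong\Mor_A(p_jA,p_iA)\cong\Mor_C(F(p_jA),F(p_iA))
\]
are colinear and respect products.
\end{proof}

Applying (1) to a single bundle $pA$, we see that $pAp$ is equivariantly Morita equivalent to $A$ whenever $p\in A^{\alpha}$ is a non-zero idempotent with $ApA=A$.

We call a coaction $A$ with $B=A^{\alpha}$ \emph{(faithfully) flat} if $-\otimes_BA$ is (faithful and) exact on $B$-modules. For unital algebras the following proposition is standard descent theory \cite{DT89,Schn90,BW03}; compare \cite{EG04} for infinite families of comodules over a coring. We give a direct proof in the form we need.

\begin{Prop}\label{PropFlat}
For a coaction $(A,\alpha)$ with $B=A^{\alpha}$, the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is flat and Galois.
\item[(b)] $M=M^{\co}A$ for each $M\in\Mm_A^H$. In other words, the $eA$ with $e\in B$ idempotent generate.
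\item[(c)] The action map $M^{\co}\otimes_BA\rightarrow M$ is bijective for each $M\in\Mm_A^H$.
\end{enumerate}
If they hold, then $A$ is faithfully flat if and only if all $eA$ are projective in $\Mm_A^H$. In that case $-\otimes_BA$ is an equivalence from $B$-modules to $\Mm_A^H$.
\end{Prop}
\begin{proof}
Assume (a). For an $A$-module $X$, the map
\[
\can_X:X\otimes_BA\rightarrow X\otimes H,\qquad x\otimes a\mapsto xa_{(0)}\otimes a_{(1)}
\]
is obtained by applying $X\otimes_A-$ to $\can$, so it is bijective. Let $M\in\Mm_A^H$, and let $A$ act on $M\otimes H$ through $\alpha$. The $B$-linear map $d(m)=\rho(m)-m\otimes1$ has kernel $M^{\co}$, and
\[
\can_{M\otimes H}\circ(d\otimes\id)=(\rho\otimes\id-\id\otimes\Delta)\circ\can_M.
\]
By flatness, $\can_M$ restricts to a bijection from $M^{\co}\otimes_BA$ onto the kernel of $\rho\otimes\id-\id\otimes\Delta$, which is $\rho(M)$. This restriction is $m\otimes a\mapsto\rho(ma)$. So (c) holds, and clearly (c) implies (b).

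Assume (b), and suppose $\sum_{r=1}^nm_ra_r=0$ with $m_r\in M^{\co}$ and $a_r\in A$. The kernel of the morphism $A^n\rightarrow M$ defined by the $m_r$ is generated by its coinvariants. So there are finitely many $b_{rs}\in B$ and $a_s'\in A$ with
\[
a_r=\sum_sb_{rs}a_s',\qquad\sum_rm_rb_{rs}=0.
\]
Thus $\sum_rm_r\otimes a_r=0$ in $M^{\co}\otimes_BA$, which proves (c). The same argument applies to the morphism $A^n\rightarrow A$ defined by elements $m_r$ of the unitization $B^+$, and then it is the equational criterion for flatness of $A$ as a left $B^+$-module. Finally, take $M=A\otimes H$ with the action through $\alpha$ and the comodule structure $\id\otimes\Delta$. Then $M^{\co}=A\otimes1$, and the map in (c) is $\can$. This proves (a).

Now let (a)--(c) hold. As $\Mor_A^H(eA,M)\cong M^{\co}e$, all $eA$ are projective if and only if $(-)^{\co}$ is exact. If $A$ is faithfully flat, this exactness follows from (c). Conversely, if $(-)^{\co}$ is exact, the functor $X\mapsto(X\otimes_BA)^{\co}$ preserves cokernels and direct sums. The natural map $X\rightarrow(X\otimes_BA)^{\co}$ is bijective for $X=eB$, and hence for all $X$. Together with (c), this shows that $-\otimes_BA$ is an equivalence, and in particular faithful.
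\end{proof}

\section{Standard Galois coactions and homogeneous coactions}

\subsection{The correspondence}

Let $(A,\alpha)$ be a coaction with $B=A^{\alpha}$. For idempotents $e,e'\in B$, both $\Mor_B(eB,e'B)$ and $\Mor_A^H(eA,e'A)$ are identified with $e'Be$. Hence $-\otimes_BA$ gives an equivalence
\begin{equation}\label{EqDesc}
\Pp(B)\simeq\Tt(A),
\end{equation}
where $\Tt(A)\subseteq\Vv(A)$ consists of the bundles isomorphic to an equivariant direct summand of some $(eA)^n$.

\begin{Def}
A coaction $(A,\alpha)$ is \emph{saturated} if $\Tt(A)=\Vv(A)$, that is, if each bundle is induced from a finitely generated projective $A^{\alpha}$-module. A Galois coaction is \emph{standard} if it is saturated and $A^{\alpha}$ is basic. It is \emph{connected} if there is a non-zero idempotent $p\in A^{\alpha}$ with
\begin{equation}\label{EqConn}
pA^{\alpha}p=kp,\qquad ApA=A.
\end{equation}
\end{Def}

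Since bundles generate, a saturated coaction is flat and Galois by Proposition \ref{PropFlat}.

\begin{Def}
A class $\Ss$ of bundles over a coaction $C$ is \emph{admissible} if it generates, and is closed under isomorphisms, finite direct sums and direct summands in $\Mm_C^H$. We then put $A_{\Ss}=E((P_i)_i)$, where the $P_i$ are representatives for the isomorphism classes of elementary objects of $\Ss$.
\end{Def}

These isomorphism classes form a set, as bundles are finitely generated. Up to isomorphism, $A_{\Ss}$ does not depend on the representatives. Our first main theorem describes the flat Galois coactions with basic coinvariants inside one Morita class.

\begin{Theorem}\label{TheoClass}
Let $H$ be a Hopf algebra and $C$ a coaction. Then $\Ss\mapsto A_{\Ss}$ induces a bijection between
\begin{itemize}
\item admissible classes of bundles over $C$, up to equivariant Morita self-equivalences of $C$, and
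\item isomorphism classes of flat Galois coactions with basic coinvariants in the Morita class of $C$.
\end{itemize}
The coaction $A_{\Ss}$ is saturated if and only if $\Ss=\Vv(C)$. It is faithfully flat if and only if $\Ss$ is the class of all bundles which are projective in $\Mm_C^H$.
\end{Theorem}
\begin{proof}
Let $\Ss$ be admissible, and write $A=A_{\Ss}$ and $B=A^{\alpha}$. Every object of $\Ss$ is a finite direct sum of $P_i$'s, so the $P_i$ generate. In particular $C$ is a quotient of a direct sum of them, and Lemma \ref{LemEnd}(1) gives an equivariant Morita equivalence $F_{\Ss}$ from $A$ to $C$ with $F_{\Ss}(p_iA)\cong P_i$. So the $p_iA$ generate $\Mm_A^H$, and $A$ is flat and Galois by Proposition \ref{PropFlat}.

Each idempotent of $B$ lies under a finite sum of $p_i$'s. Hence $\Tt(A)$ consists of the summands of finite direct sums of modules $p_iA$, and, closing images under isomorphism,
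\begin{equation}\label{EqImage}
F_{\Ss}(\Tt(A))=\Ss.
\end{equation}
With \eqref{EqDesc} we get an equivalence $\Pp(B)\simeq\Ss$ sending $p_iB$ to $P_i$. Thus $B$ is basic.

Conversely, let $A'$ be a flat Galois coaction with basic coinvariants, with $(p_i')_i$ as in Definition \ref{DefBasic}, and let $F$ be any equivariant Morita equivalence from $A'$ to $C$. By Proposition \ref{PropFlat}, the class $F(\Tt(A'))$ is admissible. By \eqref{EqDesc}, the $F(p_i'A')$ represent its elementary objects. So Lemma \ref{LemEnd}(2) gives
\begin{equation}\label{EqRecon}
A'\cong A_{F(\Tt(A'))},
\end{equation}
which proves surjectivity. If $G$ is a self-equivalence of $C$, then \eqref{EqRecon} with $A'=A_{\Ss}$ and $F=G\circ F_{\Ss}$ gives $A_{\Ss}\cong A_{G(\Ss)}$. On the other hand, an isomorphism $A_{\Ss}\cong A_{\Ss'}$ identifies $\Tt(A_{\Ss})$ with $\Tt(A_{\Ss'})$. Composing it with $F_{\Ss'}$ and an inverse of $F_{\Ss}$ gives, by \eqref{EqImage}, a self-equivalence of $C$ carrying $\Ss$ to $\Ss'$. This establishes the bijection.

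The statement on saturation follows from \eqref{EqImage}, since $F_{\Ss}(\Vv(A))=\Vv(C)$. By \eqref{EqImage} and Proposition \ref{PropFlat}, $A$ is faithfully flat if and only if all objects of $\Ss$ are projective in $\Mm_C^H$. It remains to note that an admissible class contains every bundle which is projective in $\Mm_C^H$. Indeed, such a bundle is finitely generated, so it is a quotient, and then a summand, of an object of $\Ss$.
\end{proof}

The second main theorem is the correspondence announced in the introduction.

\begin{Theorem}\label{TheoMain}
Let $H$ be any Hopf algebra over a field.
\begin{enumerate}
\item Each coaction is equivariantly Morita equivalent to a standard Galois coaction, which is unique up to isomorphism.
\item The assignment $[A]\mapsto[pAp]$, with $p$ as in \eqref{EqConn}, is a bijection between
\begin{itemize}
\item isomorphism classes of connected standard Galois coactions, and
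\item equivariant Morita equivalence classes of homogeneous coactions.
\end{itemize}
Moreover, every homogeneous coaction in the class attached to $A$ is isomorphic to one of these corners $pAp$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) The class $\Vv(C)$ is admissible for every coaction $C$. As standard Galois coactions are flat, Theorem \ref{TheoClass} shows that $A_{\Vv(C)}$ is the only one in the Morita class of $C$.

(2) If $p$ satisfies \eqref{EqConn}, then $pAp$ is homogeneous and equivariantly Morita equivalent to $A$. So the assignment is well-defined, and it is injective by (1).

Let $C$ be homogeneous, and put $A=A_{\Vv(C)}$. The bundle $C$ has $\End_C^H(C)=k$. It is therefore indecomposable, and we may take it as one of the representatives, say $P_o=C$. Then $A_{oo}\cong C$ as coactions, and $p_oA^{\alpha}p_o=kp_o$. As a module, each $P_j$ is a summand of some $C^n$, which means that $p_j\in A_{jo}A_{oj}$. Hence $Ap_oA=A$. This proves surjectivity and the last assertion.
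\end{proof}

We call $A_{\Vv(C)}$ the \emph{standard form} of $C$.

\subsection{The semisimple case}

As in \cite{DCK18}, an \emph{$I$-Galois object} is a Galois comodule algebra with $A^{\alpha}\cong k_I$. Local units are not part of this definition. In \cite{DCK18} they are produced by means of an invariant functional, but this can be avoided.

\begin{Prop}\label{PropDiv}
Let $(A,\alpha)$ be a Galois comodule algebra such that $B=A^{\alpha}$ is a direct sum of division algebras, with units $p_i$. Then $A$ has coinvariant local units, and is faithfully flat and standard. The $p_iA$ are pairwise non-isomorphic simple objects of $\Mm_A^H$, and every object is a direct sum of copies of them.
\end{Prop}
\begin{proof}
Each element of $B^+$ lies in a subalgebra which is a finite product of division algebras. So $B^+$ is von Neumann regular, and all left and right $B^+$-modules are flat. The map $\can$ is colinear for the comodule structures on the second legs. By flatness the coinvariants of its domain are $A\otimes_BB$, and those of its range are $A\otimes1$. Hence $AB=A$.

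It follows that $A'=BA$ is a comodule subalgebra with coinvariant local units and with coinvariants $B$. By flatness $A'\otimes_BA'$ embeds in $A\otimes_BA$, and since $AB=A$ its image is $B(A\otimes_BA)$. The map $\can$ sends this subspace bijectively to $A'\otimes H$. So $A'$ is a flat Galois coaction. Applying Proposition \ref{PropFlat}(b) to $A\in\Mm_{A'}^H$ gives $A=BA'=A'$.

Every $B$-module is a direct sum of copies of the simple modules $p_iB$, and $p_iB\otimes_BA=p_iA\neq0$. So $A$ is faithfully flat, and the equivalence in Proposition \ref{PropFlat} gives the description of $\Mm_A^H$. A bundle is finitely generated, hence a finite direct sum of modules $p_iA$. Thus $A$ is saturated, and $B$ is basic by Lemma \ref{LemBasic}.
\end{proof}

A coaction $C$ is \emph{equivariantly semisimple} if each object of $\Mm_C^H$ is a direct sum of simple ones. It is \emph{equivariantly absolutely semisimple} if moreover each simple object $P$ remains simple after any field extension $k\subseteq K$, that is, $P_K=P\otimes K$ is simple in $\Mm_{C_K}^{H_K}$. We say that $C$ has \emph{finite multiplicities} if $\Mor^H(V,C)$ is finite-dimensional for each finite-dimensional comodule $V$. All three properties can be read off from the coinvariants of the standard form.

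\begin{Prop}\label{PropDict}
Let $C$ be a coaction with standard form $A$, and put $B=A^{\alpha}$.
\begin{enumerate}
\item $C$ is equivariantly semisimple if and only if $B$ is a direct sum of division algebras.
\item $C$ is equivariantly absolutely semisimple if and only if $B\cong k_I$ for some set $I$.
\item If $C$ is unital, it has finite multiplicities if and only if all $B_{ij}$ are finite-dimensional. In that case the $B_{ii}$ are local.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let $C$ be equivariantly semisimple. A simple object is a quotient, hence a summand, of some $V\otimes eC$ with $V$ finite-dimensional, so it is a bundle. Every bundle is a finite direct sum of simple objects. The elementary bundles $P_i$ are therefore the simple objects, and $B=\oplus_i\End_C^H(P_i)$ is a direct sum of division algebras. The converse follows from Proposition \ref{PropDiv}.

(2) By (1) we may assume that $C$ is equivariantly semisimple. Suppose that $P_i$ remains simple after all field extensions. Let $d\in D=\End_C^H(P_i)$, and let $K=k(d)\subseteq D$. As $P_i$ is a bundle, and as taking coinvariants commutes with extension of scalars, the algebra of equivariant endomorphisms of $(P_i)_K$ is $D\otimes K$. This is hence a division algebra. The kernel of the multiplication map $D\otimes K\rightarrow D$ is a proper left ideal, so it is zero. Thus $d\otimes1=1\otimes d$, and $d\in k$.

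Conversely, if $B\cong k_I$, then $A_K$ is an $I$-Galois object for $H_K$. By Proposition \ref{PropDiv} the module $p_iA_K$ is simple. The Morita equivalence obtained by extension of scalars carries it to $(P_i)_K$.

(3) Let $P,Q$ be bundles. Choose finite-dimensional subcomodules $V\subseteq P$ and $U\subseteq\Mor_C(Q,C)$ such that $VC=P$ and $U$ contains the functionals of a dual basis of $Q$. Then
\[
\Mor_C^H(P,Q)\rightarrow\Mor^H(U\otimes V,C),\qquad f\mapsto\big(u\otimes v\mapsto u(f(v))\big)
\]
is injective. So if $C$ has finite multiplicities, the morphism spaces of $\Vv(C)$ are finite-dimensional. Each bundle is then a finite direct sum of indecomposable ones, and these have local endomorphism algebras. Conversely, if the $B_{ij}$ are finite-dimensional, so are all morphism spaces of $\Vv(C)$, and in particular $\Mor^H(V,C)\cong\Mor_C^H(V\otimes C,C)$.
\end{proof}

In \cite{DCK18}, an $I$-Galois object is called connected if all $A_{ij}$ are non-zero. For $I\neq\emptyset$, which we assume from now on, this agrees with our definition. Indeed, if $A_{ji}\neq0$, then $A_{ji}A$ is a non-zero subobject of the simple object $p_jA$, so that $p_j\in Ap_iA$. Hence if all $A_{ji}$ are non-zero, each $p_i$ satisfies \eqref{EqConn}. Conversely, an idempotent satisfying \eqref{EqConn} is one of the $p_i$, say $p_o$. For each $j$ we have $p_j\in A_{jo}A_{oj}$, so $A_{oj}\neq0$ and $p_o\in Ap_jA$. Then $Ap_jA=A$, which forces $A_{ij}\neq0$ for all $i$.

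Theorem \ref{TheoMain} and Propositions \ref{PropDiv} and \ref{PropDict} now give the following.

\begin{Cor}\label{CorDCK}
For every Hopf algebra $H$, the bijection of Theorem \ref{TheoMain} restricts to a bijection $[A]\mapsto[A_{ii}]$ from isomorphism classes of connected $I$-Galois objects, with $I$ varying, to Morita classes of equivariantly absolutely semisimple homogeneous coactions.
\end{Cor}

\begin{Rem}
Semisimplicity is defined in \cite{DCK18} through left modules. This makes no difference when $S$ is bijective, as it is in the presence of invariant functionals. Indeed, left equivariant $C$-modules are right equivariant modules for the $H^{\opp}$-coaction $C^{\opp}$. Moreover, $A$ is an $I$-Galois object if and only if $A^{\opp}$ is one, since the two Galois maps differ by a bijection of $A\otimes H$. So on either side, absolute semisimplicity means that the Morita class contains an $I$-Galois object. Corollary \ref{CorDCK} thus contains the correspondence of \cite{DCK18}.
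\end{Rem}

\subsection{Faithful flatness and saturation}

Recall that $H$ \emph{has invariant functionals} if there is a non-zero $\varphi:H\rightarrow k$ with $(\id\otimes\varphi)\Delta(h)=\varphi(h)1$. This holds if and only if every finite-dimensional comodule is a quotient of a finite-dimensional projective comodule, see \cite{Lin77} and \cite[Chapters 3 and 5]{DNR01}.

\begin{Theorem}\label{TheoSharp}
Let $H$ be a Hopf algebra.
\begin{enumerate}
\item Up to isomorphism, a Morita class contains at most one faithfully flat Galois coaction with basic coinvariants. Every Morita class contains one if and only if $H$ has invariant functionals.
\item Every Galois coaction with basic coinvariants is saturated if and only if $H$ is cosemisimple.
\end{enumerate}
In both equivalences it suffices to consider the Morita class of the homogeneous coaction $k$.
\end{Theorem}
\begin{proof}
(1) By Theorem \ref{TheoClass} there is at most one such coaction in the class of $C$, and there is one if and only if the bundles which are projective in $\Mm_C^H$ generate. For $C=k$ this says that $H$ has invariant functionals. If it has, then for any $C$ the bundles $V\otimes eC$ with $V$ a finite-dimensional projective comodule generate, and they are projective by \eqref{EqFree}.

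(2) Let $H$ be cosemisimple, so that $S$ is bijective, and let $A$ be a Galois coaction. The equivariant module $A\otimes H$ from the proof of Proposition \ref{PropFlat} is generated by its coinvariants, since $\can$ is surjective. The map
\[
H\otimes A\rightarrow A\otimes H,\qquad h\otimes a\mapsto a_{(0)}\otimes ha_{(1)}
\]
is an isomorphism in $\Mm_A^H$, with inverse $a\otimes h\mapsto hS^{-1}(a_{(1)})\otimes a_{(0)}$. A finite-dimensional comodule $V$ is a summand of some $H^n$, so $V\otimes eA$ is generated by its coinvariants. Hence $\Tt(A)$ generates. For a bundle $P$, the functor $\Mor_A^H(P,-)=\Mor_A(P,-)^{\co}$ is exact. So $P$, being a quotient of an object of $\Tt(A)$, is a summand of it, and $A$ is saturated.

If $H$ is not cosemisimple, there is a finite-dimensional indecomposable comodule $V$ which is not simple. Let $W$ be a simple quotient of $V$. By the Krull--Schmidt theorem, the finite-dimensional comodules without a summand isomorphic to $W$ form a class $\Ss$ closed under finite direct sums and summands. It contains $V$ and all other indecomposables except $W$, so it generates. By Theorem \ref{TheoClass} for $C=k$, the coaction $A_{\Ss}$ is Galois with basic coinvariants, but not saturated.
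\end{proof}

We close the section with a homogeneous coaction for which both hypotheses of \cite{DCK18} fail.

\begin{Exa}\label{ExaLine}
Let $G=SL_2$, with Borel subgroup $Q$ of upper triangular matrices. Put
\[
C=\mathcal{O}(G)=k[a,b,c,d]/(ad-bc-1),\qquad H=\mathcal{O}(Q)=C/(c),
\]
let $H$ coact by right translation, and let $t\in H$ be the image of $a$. By descent along the $Q$-torsor $G\rightarrow G/Q=\mathbb{P}^1$, the category $\Mm_C^H$ is that of quasi-coherent sheaves on $\mathbb{P}^1$, and bundles correspond to vector bundles. The sheaf $\mathcal{O}(n)$ corresponds to $P_n=kt^{-n}\otimes C$, and
\[
\Mor_C^H(P_n,P_m)=k[a,c]_{m-n},
\]
the space of forms of degree $m-n$. In particular $C$ is homogeneous. By Grothendieck's theorem \cite{HM82}, every bundle is a direct sum of $P_n$'s. The standard form of $C$ is therefore the algebra of finite $\Z\times\Z$-matrices over $C$, with
\[
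\alpha(fe_{mn})=f_{(0)}e_{mn}\otimes t^{n-m}f_{(1)},\qquad A^{\alpha}=\bigoplus_{m\geq n}k[a,c]_{m-n}\,e_{mn}.
\]
The morphism $(a,c):P_{n-1}^2\rightarrow P_n$ is surjective and not split. So no $P_n$ is projective in $\Mm_C^H$, and the Morita class of $C$ contains no faithfully flat Galois coaction.

The same surjections show that every subset $J\subseteq\Z$ which is unbounded below gives an admissible class, formed by the finite direct sums of the $P_n$ with $n\in J$. A self-equivalence of $C$ permutes the $P_n$, and preserves the order of $\Z$ because $\Mor_C^H(P_n,P_m)\neq0$ exactly when $n\leq m$. It thus acts by a translation. By Theorem \ref{TheoClass}, this single Morita class contains uncountably many non-isomorphic connected flat Galois coactions with basic coinvariants. Only one of them is saturated.
\end{Exa}

Flatness cannot be omitted from Theorem \ref{TheoClass} either. The computation below is a form of Beilinson's resolution of the diagonal of $\mathbb{P}^1$ \cite{Bei78}.

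\begin{Prop}
In Example \ref{ExaLine}, the corner $A'=\oplus_{m,n\in\{0,1\}}Ce_{mn}$ is a Galois coaction in the Morita class of $C$. Its algebra of coinvariants is basic of dimension $4$, and $A'$ is not flat.
\end{Prop}
\begin{proof}
The algebra of coinvariants $B$ has basis $e_{00},e_{11},ae_{10},ce_{10}$, and is basic by Lemma \ref{LemBasic}. Lemma \ref{LemEnd} gives an equivalence with $C$ sending $e_{nn}A'$ to $P_n$. There is no non-zero morphism from $P_0$ or $P_1$ to $P_{-1}$, so condition (b) of Proposition \ref{PropFlat} fails. It is therefore enough to show that $A'$ is Galois.

Fix $m,n\in\{0,1\}$. Put $R=C\otimes C=\mathcal{O}(G\times G)$, and use primes for the coordinates of the second factor. Then $e_{mm}A'\otimes_BA'e_{nn}$ is the $R$-module with generators $u_l=e_{ml}\otimes e_{ln}$, for $l=0,1$, and relations
\[
au_0=a'u_1,\qquad cu_0=c'u_1.
\]
As $ad-bc=1$, these relations are equivalent to
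\[
u_0=(da'-bc')u_1,\qquad(ac'-ca')u_1=0.
\]
So the module is $R/(ac'-ca')$, with generator $u_1$, and $\can$ is given on it by
\[
(f\otimes f')u_1\mapsto ff'_{(0)}e_{mn}\otimes t^{n-1}f'_{(1)}.
\]
Now $ac'-ca'$ is the lower left entry of $g^{-1}g'$, for $(g,g')\in G\times G$. Its zero scheme is thus the isomorphic image of $G\times Q$ under $(g,q)\mapsto(g,gq)$. Up to the invertible factor $t^{n-1}$, the displayed map is the corresponding isomorphism $R/(ac'-ca')\rightarrow C\otimes H$. Summing over $m$ and $n$, we find that $\can$ is bijective.
\end{proof}

\section{The modular permutation of an $I$-Galois object}

Let $H$ have a left invariant functional $\varphi\neq0$, and let $\delta\in H$ be the grouplike element determined by $(\varphi\otimes\id)\Delta(h)=\varphi(h)\delta$. For an $I$-Galois object $A$, the following is proved in \cite[Section 4.1]{DCK18}. There is a permutation $\mu$ of $I$ such that $A_{ij}$ carries a non-zero invariant functional exactly when $j=\mu(i)$, and there are non-zero elements
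\begin{equation}\label{EqDelta}
\delta_{\mu(j)}\in A_{\mu(j),j},\qquad\alpha(\delta_{\mu(j)})=\delta_{\mu(j)}\otimes\delta.
\end{equation}
We call $\mu$ the \emph{modular permutation} of $A$. A remark in the same section leaves open whether $\mu=\id$ always. We determine which permutations occur.

\subsection{A restriction on the orbits}

For a finite-dimensional comodule $V$, let $V^*$ be the dual comodule, with colinear evaluation $V^*\otimes V\rightarrow k$ and coevaluation $k\rightarrow V\otimes V^*$. These maps make $V^*\otimes-$ left adjoint to $V\otimes-$ on comodules and on equivariant modules, and likewise on any left module category.

\begin{Prop}\label{PropOrbits}
The orbits of the modular permutation of a connected $I$-Galois object are either all finite or all infinite.
\end{Prop}
\begin{proof}
For $V$ finite-dimensional, let $n_{ij}(V)$ be the multiplicity of $p_iA$ in $V\otimes p_jA$. By Proposition \ref{PropDiv} and \eqref{EqFree},
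\[
n_{ij}(V)=\dim\Mor_A^H(p_iA,V\otimes p_jA)=\dim\Mor_A^H(V\otimes p_jA,p_iA)=\dim\Mor^H(V,A_{ij}).
\]
Each column of the matrix $n(V)$ has finitely many non-zero entries, and $n(V\otimes W)=n(V)n(W)$. By adjunction $n(V^*)$ is the transpose of $n(V)$, so $n(V^{**})=n(V)$. The object $k\delta\otimes p_jA$ is simple, so by \eqref{EqDelta} it is isomorphic to $p_{\mu(j)}A$. Thus $n(k\delta)$ is the permutation matrix of $\mu$.

Radford's formula holds for Hopf algebras with invariant functionals \cite{BBT07}: there are a character $\chi$ of $H$ and $g\in\{\delta,\delta^{-1}\}$ with
\[
S^4(h)=\chi(h_{(1)})\,gh_{(2)}g^{-1}\,\chi(S(h_{(3)})).
\]
As $V^{****}$ is $V$ with comodule structure $(\id\otimes S^4)\rho$, this gives $V^{****}\cong kg\otimes V\otimes kg^{-1}$. Hence $n(V)$ commutes with $n(k\delta)$, that is,
\[
n_{\mu(i),\mu(j)}(V)=n_{ij}(V).
\]
Suppose that $\mu^m(j)=j$ for some $j$ and some $m\geq1$, and let $i\in I$. As $A_{ij}\neq0$, there is a $V$ with $n_{ij}(V)\neq0$. Then $n_{\mu^{rm}(i),j}(V)\neq0$ for all $r\in\Z$. So the $\mu^{rm}(i)$ form a finite set, and the orbit of $i$ is finite.
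\end{proof}

\subsection{Realizing a permutation}

To construct examples, we combine Proposition \ref{PropFlat} with Ostrik's internal Hom \cite{Ost03}. For $I$ a singleton, the next lemma is Ulbrich's construction of a Galois object from a fiber functor \cite{Ulb89}. Let $\Nn_I$ be the category of finite-dimensional $I$-graded vector spaces, with simple objects $L_i$.

\begin{Lem}\label{LemModCat}
Let $H$ be any Hopf algebra. Suppose that $\Nn_I$ is a left module category over the finite-dimensional $H$-comodules, by a $k$-bilinear action $\act$ which is exact in the first variable. Then there is an $I$-Galois object $A$ with
\[
\Mor^H(V,A_{ij})\cong\Mor(V\act L_j,L_i)
\]
for all finite-dimensional comodules $V$.
\end{Lem}
\begin{proof}
For $X,Y\in\Nn_I$, the contravariant functor $V\mapsto\Mor(V\act X,Y)$ is left exact. Since comodules are the ind-objects of the category of finite-dimensional comodules, it is represented by a comodule $[X,Y]$. Morphisms $u:V\act Y\rightarrow Z$ and $w:W\act X\rightarrow Y$ compose to $u\circ(V\act w):(V\otimes W)\act X\rightarrow Z$. This defines associative colinear products $[Y,Z]\otimes[X,Y]\rightarrow[X,Z]$, whose units are the identities in $[X,X]^{\co}=\End(X)$.

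So $A=\oplus_{i,j}[L_j,L_i]$ is a coaction with coinvariants $k_I$, and $\Gamma(Y)=\oplus_j[L_j,Y]$ defines an additive functor $\Nn_I\rightarrow\Mm_A^H$ with $\Gamma(L_i)=p_iA$. The identity of $V\act Y$ corresponds to a colinear map $V\rightarrow[Y,V\act Y]$, and multiplication by it gives a morphism
\[
V\otimes\Gamma(Y)\rightarrow\Gamma(V\act Y)
\]
in $\Mm_A^H$. Applying $\Mor^H(W,-)$ to its $j$-th component, with $W$ finite-dimensional, yields the composite of the bijections
\begin{align*}
\Mor^H(W,V\otimes[L_j,Y])&\cong\Mor^H(V^*\otimes W,[L_j,Y])\\
&\cong\Mor(V^*\act(W\act L_j),Y)\cong\Mor(W\act L_j,V\act Y).
\end{align*}
The morphism is hence invertible. It follows that $V\otimes p_iA\cong\Gamma(V\act L_i)$ is a direct sum of modules $p_lA$. Since the $V\otimes p_iA$ generate, so do the $p_lA$, and $A$ is Galois by Proposition \ref{PropFlat}.
\end{proof}

If $H$ has invariant functionals, then by \eqref{EqDelta} the modular permutation of this $A$ is determined by
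\begin{equation}\label{EqMu}
k\delta\act L_j\cong L_{\mu(j)}.
\end{equation}

\begin{Exa}\label{ExaSweedler}
Let $k$ have characteristic different from $2$. Let $T$ be the Hopf algebra generated by an invertible grouplike $g$ and an element $x$, with
\[
x^2=0,\qquad gx=-xg,\qquad\Delta(x)=x\otimes g+1\otimes x.
\]
It has basis $\{g^n,g^nx\}_{n\in\Z}$. The functional which is $1$ on $x$ and vanishes on the other basis vectors is left invariant, and $\delta=g$. The same holds for Sweedler's four-dimensional Hopf algebra $T/(g^2-1)$. The latter maps onto the group algebra of $\Z/2$ by $x\mapsto0$, so its comodules act on $\Nn_{\Z/2}$ by the graded tensor product. By Lemma \ref{LemModCat} and \eqref{EqMu}, we obtain a connected $\Z/2$-Galois object whose modular permutation is the transposition.
\end{Exa}

For general permutations we use actions of Temperley--Lieb categories coming from graphs, an idea taken from \cite{EO04,DCY15}.

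\begin{Theorem}
Let $k=\C$, and let $\pi$ be a permutation of a non-empty set $I$. Then $\pi$ is the modular permutation of a connected $I$-Galois object, for some Hopf algebra with invariant functionals, if and only if its orbits are all finite or all infinite.
\end{Theorem}
\begin{proof}
The condition is necessary by Proposition \ref{PropOrbits}. Assume that it holds.

For each two-element subset $\lambda=\{i,j\}\subseteq I$, consider the simple graph on $I$ with edges $\{\pi^r(i),\pi^r(j)\}$, $r\in\Z$. Its degrees are bounded: it has finitely many edges if the orbits are finite, and degrees at most $2$ if they are infinite. Choose a bound $N_\lambda\geq2$. Replace each edge by two opposite arrows $e,\bar e$, and add at each vertex $v$ exactly $N_\lambda-\deg(v)$ numbered loops, with $\bar e=e$ for a loop. We obtain a set of arrows $E_\lambda$, with source and target maps $s,t$, in which each vertex is the source of exactly $N_\lambda$ arrows. The permutation $\pi$ lifts to a permutation of $E_\lambda$ commuting with $s$, $t$ and $e\mapsto\bar e$.

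Let $\mathscr{D}$ be the strict $\C$-linear monoidal category generated by objects $v_\lambda$ and morphisms $\cup_\lambda:\mathbf{1}\rightarrow v_\lambda\otimes v_\lambda$ and $\cap_\lambda:v_\lambda\otimes v_\lambda\rightarrow\mathbf{1}$, subject to
\begin{equation}\label{EqTL}
(\cap_\lambda\otimes\id)(\id\otimes\cup_\lambda)=\id=(\id\otimes\cap_\lambda)(\cup_\lambda\otimes\id),\qquad\cap_\lambda\circ\cup_\lambda=N_\lambda.
\end{equation}
Its morphism spaces are spanned by the non-crossing pairings which join only equal labels. There is a monoidal functor from $\mathscr{D}$ to Hilbert spaces which sends $v_\lambda$ to $\C^{N_\lambda}$, the morphism $\cup_\lambda$ to $\sum_r\xi_r\otimes\xi_r$ for the standard basis $(\xi_r)$, and $\cap_\lambda$ to the adjoint. It is faithful. Indeed, after compressing each $\C^{N_\lambda}$ to $\C^2$, this reduces to the linear independence of the maps between tensor powers of $\C^2$ given by non-crossing pairings, see \cite{Ban96}. So $\mathscr{D}$ is a monoidal C$^*$-category of finite-dimensional Hilbert spaces with conjugates. By Woronowicz's Tannaka--Krein theorem (\cite{Wor88}, \cite[Theorem 2.3.2]{NT13}), its completion under direct sums and summands is monoidally equivalent to the category of finite-dimensional comodules of a cosemisimple Hopf algebra $H_0$.

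Define endofunctors $G_\lambda$ of $\Nn_I$ by
\[
(G_\lambda X)_i=\bigoplus_{e\in E_\lambda,\ t(e)=i}\C e\otimes X_{s(e)}.
\]
Let $X\rightarrow G_\lambda G_\lambda X$ send $y\in X_i$ to $\sum_{s(e)=i}\bar e\otimes e\otimes y$. Let $G_\lambda G_\lambda X\rightarrow X$ send $f\otimes e\otimes y$ to $y$ if $f=\bar e$, and to $0$ otherwise. These natural transformations satisfy \eqref{EqTL}. They hence make $\Nn_I$ a module category over $\mathscr{D}$, and so over the finite-dimensional $H_0$-comodules, with $v_\lambda\act X=G_\lambda X$.

Let $\Phi$ be the automorphism of $\Nn_I$ with $(\Phi X)_{\pi(i)}=X_i$. The isomorphisms
\[
\Phi G_\lambda X\rightarrow G_\lambda\Phi X,\qquad e\otimes y\mapsto\pi(e)\otimes y
\]
are compatible with the above natural transformations, so $\Phi$ is an automorphism of the module category. Consequently the finite-dimensional $\Z$-graded $H_0$-comodules, which are the finite-dimensional comodules of $\C[g^{\pm1}]\otimes H_0$, act on $\Nn_I$ by
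\[
V\act X=\bigoplus_nV_n\act\Phi^nX.
\]
This action is exact in $V$, because $\C[g^{\pm1}]\otimes H_0$ is cosemisimple.

Finally, put $H=T\otimes H_0$, with $T$ as in Example \ref{ExaSweedler}. The tensor product of the left invariant functional of $T$ with the two-sided invariant functional of $H_0$ is left invariant on $H$, and $\delta=g\otimes1$. The finite-dimensional $H$-comodules act on $\Nn_I$ through the Hopf algebra map $H\rightarrow\C[g^{\pm1}]\otimes H_0$ with $x\mapsto0$, and this action is still exact. Let $A$ be the $I$-Galois object given by Lemma \ref{LemModCat}. For $\lambda=\{i,j\}$, the object $L_i$ is a summand of $v_\lambda\act L_j$, so $A_{ij}\neq0$ and $A$ is connected. As $\C\delta\act L_j=\Phi L_j=L_{\pi(j)}$, we conclude from \eqref{EqMu} that $\mu=\pi$.
\end{proof}

\end{document}
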